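\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zt}{\mathbb{Z}[t^{\pm 1/2}]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Tt}{\mathcal{T}_t}
\newcommand{\Yt}{\mathcal{Y}_t}
\newcommand{\At}{\mathcal{A}_t(\Gamma)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KtC}{K_t(\C_\Z)}
\newcommand{\Ktp}{K_t(\cO^+_\Z)}

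\numberwithin{equation}{section}
\title{Quantum Grothendieck rings and the quantum Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bittmann defined the quantum Grothendieck ring of the category $\cO^+_\Z$ as a quantum cluster algebra. She showed, first in type $A$ and later in all simply laced types, that an explicit sequence of mutations produces the $(q,t)$-characters of the fundamental representations, so that this ring contains the quantum Grothendieck ring of finite-dimensional representations. We give an elementary proof, uniform in types $A$, $D$, $E$. It rests on the quantum Laurent phenomenon, and uses no positivity theorem, no $T$-system for characters and no property of the modules.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a simply laced simple Lie algebra, and consider its quantum loop algebra at a parameter $q$ which is not a root of unity. The Grothendieck ring of the category $\C_\Z$ of finite-dimensional modules with integral spectral parameters has a non-commutative deformation $\KtC$, the \emph{quantum Grothendieck ring} of Nakajima \cite{Nak04}, Varagnolo--Vasserot \cite{VV03} and Hernandez \cite{Her04}. Each simple module $L$ has a class $[L]_t$ in it, its \emph{$(q,t)$-character}.

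The category $\C_\Z$ lies in a subcategory $\cO^+_\Z$ of the category $\cO$ of Hernandez--Jimbo \cite{HJ12}. By a theorem of Hernandez--Leclerc \cite{HL16b}, the Grothendieck ring of $\cO^+_\Z$ is a completed cluster algebra on an infinite quiver $\Gamma$. Bittmann \cite{Bit21a} constructed a quantum cluster algebra $\At$ on this quiver and used it to define $\Ktp$. She conjectured that a certain quantum cluster variable $\tilde\chi_{i,r}$ equals the $(q,t)$-character of the fundamental module $L(Y_{i,q^{r+1}})$, and hence that $\KtC\subset\Ktp$. The main theorem of her paper \cite[Theorem 8.1.1]{Bit21a} establishes this in type $A$.

The last step of her proof is brief, but its inputs are deep. It uses Davison's positivity theorem \cite{Dav18}, Nakajima's results on $(q,t)$-characters \cite{Nak04}, a specialization result from \cite{GLS20}, and the thinness of fundamental modules in type $A$. It also uses the case $t=1$ of the statement \cite{HL16a,HL16b}, which depends on the $T$-systems for Kirillov--Reshetikhin modules. Bittmann then treated all simply laced types \cite{Bit21b}, by means of Nakajima's quantum $T$-systems \cite{Nak03}, a second quantum cluster algebra, and a twist relating it to the first. For related results, see \cite{Qin17,Tur17}, and \cite{FHOO23} for the non-simply laced types.

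In this paper we prove the theorem in types $A$, $D$, $E$ with none of these inputs (Theorem \ref{theomain}). The ring $\KtC$ is by definition an intersection of rings $K_{i,t}$, one for each column $i$ of $\Gamma$. Our main observation (Proposition \ref{propkey}) is the following:
\begin{center}
\emph{an element of degree zero of the initial quantum torus lies in $K_{i,t}$ if and only if\\ it remains a Laurent polynomial after each single mutation in column $i$.}
\end{center}
By the Laurent phenomenon, every quantum cluster variable of degree zero therefore lies in $\KtC$. To identify $\tilde\chi_{i,r}$, it is then enough to compute its highest monomial (Proposition \ref{prophighest}). We also obtain that $\KtC$ is exactly the degree zero part of $\At$ (Corollary \ref{corincl}). Apart from definitions, we quote only the Laurent property and bar-invariance of quantum cluster variables (Theorem \ref{theoBZ}), and a classical formula (\ref{eqw0}) for the longest element of the Weyl group.

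Several ingredients are borrowed. The mutation sequence and its effect on the quiver come from \cite{HL16a}, the grading from \cite{HL16b,Bit21b}, and the notion of pointed element from \cite{Qin17}. The arguments with dominant monomials follow \cite{FR99,FM01,Her04}. We reprove what we need of these. The observation above is a cluster counterpart of the cancellation of poles in the analytic Bethe ansatz \cite{KS95,FR99}. The rings $K_{i,t}$, or their classical versions, are already used together with the Laurent phenomenon in \cite[Theorem 5.1]{HL16a} and \cite{Bit21b}. There, membership is propagated from a seed which the $T$-systems have first shown to consist of characters. Proposition \ref{propkey}, which we have not found in the literature, removes the need for such a seed.

Sections \ref{sectqca} and \ref{sectCartan} contain the quoted results. Sections \ref{secttori} and \ref{sectrings} introduce the quantum tori and the two quantum Grothendieck rings. The two steps of the argument are in Section \ref{sectprop}, and we conclude in Section \ref{sectADE}. Numbered references to \cite{Bit21a} are to the arXiv version of February 2019.

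\section{Quantum cluster algebras}\label{sectqca}

We follow Berenstein--Zelevinsky \cite{BZ05}.

\subsection{Quantum seeds}

Let $\Lambda$ be a skew-symmetric integral bilinear form on the group of Laurent monomials in commuting variables $z_v$. The associated \emph{quantum torus} is the free $\Zt$-module on these monomials, with product
\[
m\ast m'=t^{\Lambda(m,m')/2}\,mm'.
\]
Juxtaposition always denotes the commutative product. A monomial \emph{occurs} in an element if its coefficient is non-zero. The \emph{bar involution} fixes the monomials and sends $t^{1/2}$ to $t^{-1/2}$. We write $\doteq$ for equality up to a power of $t^{1/2}$.

Suppose the indices $v$ are the vertices of a quiver, with exchange matrix $\tilde B$. Let $P_v^+$ (resp.\ $P_v^-$) be the product of the $z_w$ over the arrows $w\to v$ (resp.\ $v\to w$). If $\Lambda(P_v^+/P_v^-,z_w)=c\,\delta_{v,w}$ for a constant $c\neq0$, these data form a \emph{quantum seed}. Its \emph{mutation} at $v$ replaces $z_v$ by
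\begin{equation}\label{eqmut}
z_v'=z_v^{-1}P_v^++z_v^{-1}P_v^-.
\end{equation}
On the quiver, it adds an arrow $w\to w'$ for each path $w\to v\to w'$, reverses the arrows at $v$, and cancels $2$-cycles. The result is again a quantum seed, in the same skew field of fractions. The variables of all the seeds reached by finite sequences of mutations are the \emph{quantum cluster variables}. They generate the \emph{quantum cluster algebra}.

\subsection{Quantum Laurent phenomenon}

\begin{theo}[{\cite[Corollary 5.2 and Section 6]{BZ05}}]\label{theoBZ}
Every quantum cluster variable belongs to the quantum torus of every seed, and is invariant under the bar involution.
\end{theo}

\begin{rem}
In \cite{BZ05} the quiver is finite and $c>0$. The sign of $c$ is immaterial, since reversing all arrows does not change (\ref{eqmut}). Our quiver will be locally finite, so any finite number of mutations takes place in a finite subseed whose boundary vertices are frozen.
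\end{rem}

\subsection{Gradings}\label{sectgrad}

Give each $z_v$ a degree in a lattice, in such a way that $\deg P_v^+=\deg P_v^-$ for all $v$. Then all quantum cluster variables are homogeneous, and \emph{the two terms of every exchange relation have the same degree} (see \cite{GL14}). Indeed, the hypothesis reads $G\tilde B=0$, where the columns of $G$ are the degrees. A mutation replaces $(G,\tilde B)$ by $(GE,E\tilde BF)$, where $E,F$ are the usual mutation matrices \cite[Section 3]{BZ05}, and $E^2=1$.

\section{Cartan data and the infinite quiver}\label{sectCartan}

\subsection{Root data}

Let $I$ be the set of vertices of the Dynkin diagram of $\g$, with adjacency relation $\sim$. We denote by $\alpha_i$, $\omega_i$, $s_i$ the simple roots, fundamental weights and simple reflections, and by $h$ the Coxeter number. Let $I=I_0\sqcup I_1$ be either of the two labellings of the bipartition of the diagram. Put $\tau_p=\prod_{j\in I_0}s_j$ for $p$ odd and $\tau_p=\prod_{j\in I_1}s_j$ for $p$ even. The longest element of the Weyl group is
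\begin{equation}\label{eqw0}
w_0=\tau_h\cdots\tau_2\tau_1,
\end{equation}
see \cite[Ch.\ V, \S6, Exercise 2]{Bou68} or \cite[Section 2]{FZ03}.

\subsection{Quantum Cartan matrix}

Let $C(x)$ be the Cartan matrix with its diagonal entries replaced by $x+x^{-1}$, and write $(C(x)^{-1})_{ij}=\sum_{n\geq1}c_{ij}(n)x^n$. Extend $c_{ij}=c_{ji}$ to an even function on $\Z$ with $c_{ij}(0)=0$. Comparing coefficients in $C(x)C(x)^{-1}=1$ gives
\begin{equation}\label{eqc}
c_{ij}(n-1)+c_{ij}(n+1)-\sum_{k\sim i}c_{kj}(n)=2\delta_{i,j}\delta_{n,0}\qquad(n\in\Z).
\end{equation}
Let $\F_{ij}$ be the odd function on $\Z$ such that $\F_{ij}(n)=-\sum_{1\leq k\leq n/2}c_{ij}(n-2k+1)$ for $n\geq0$. Then
\begin{equation}\label{eqF}
\F_{ij}(n+1)-\F_{ij}(n-1)=-c_{ij}(n)\qquad(n\in\Z).
\end{equation}

\subsection{Infinite quiver}

Assign a parity to each $i\in I$, with opposite parities on adjacent vertices. Let $\hat I$ be the set of $(i,r)\in I\times\Z$ such that $r$ has the parity of $i$. The quiver $\Gamma$ has vertex set $\hat I$ and arrows
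\[
(i,r)\to(i,r+2),\qquad (i,r)\to(j,r-1)\quad(j\sim i).
\]
The vertices with first coordinate $i$ form the \emph{column} $i$.

\section{Quantum tori}\label{secttori}

\subsection{The tori $\Tt$ and $\Yt$}

As in \cite{Bit21a}, let $\Tt$ be the quantum torus on variables $z_{i,r}$, $(i,r)\in\hat I$, with $\Lambda(z_{i,r},z_{j,s})=\F_{ij}(s-r)$. We grade it by $\deg z_{i,r}=e_i$, where $(e_i)$ is the standard basis of $\Z^I$. For $v=(i,r)\in\hat I$, put
\begin{equation}\label{eqYA}
Y_{i,r+1}=\frac{z_{i,r}}{z_{i,r+2}},\qquad
A_{v}=\frac{Y_{i,r-1}Y_{i,r+1}}{\prod_{j\sim i}Y_{j,r}}
=\frac{z_{i,r-2}}{z_{i,r+2}}\prod_{j\sim i}\frac{z_{j,r+1}}{z_{j,r-1}}=\frac{P_v^+}{P_v^-}.
\end{equation}
The $Y_{i,s}$ freely generate the group of monomials of degree zero. We write such a monomial as $m=\prod Y_{i,s}^{u_{i,s}(m)}$, and denote by $\Yt$ the degree zero part of $\Tt$.

By (\ref{eqF}) we have $\Lambda(Y_{i,r},z_{j,s})=-c_{ij}(s-r)$. Together with (\ref{eqc}), this gives
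\begin{align}
\Lambda(Y_{i,r},Y_{j,s})&=c_{ij}(s-r+1)-c_{ij}(s-r-1),\label{eqYY}\\
\Lambda(A_v,z_w)&=-2\delta_{v,w}.\label{eqAz}
\end{align}
Formula (\ref{eqAz}) says that $\Tt$ and $\Gamma$ form a quantum seed. Formula (\ref{eqYY}) says that Bittmann's map $\J:Y_{i,q^s}\mapsto Y_{i,s}$ identifies the quantum torus of $(q,t)$-characters with $\Yt$, with the sign convention of the proof of \cite[Proposition 5.2.2]{Bit21a}. We make this identification from now on.

\subsection{Orders on monomials}

A monomial $m\in\Yt$ is \emph{$i$-dominant} if $u_{i,s}(m)\geq0$ for all $s$, and \emph{dominant} if this holds for all $i$.

List the variables $Y_{j,s}$ by increasing $s$, breaking ties by a fixed order on $I$. For monomials of $\Yt$, write $m\succ m'$ if $m$ has the larger exponent at the first variable where they differ. This is a total order, compatible with products, and $A_v\succ1$ for all $v$. The \emph{leading monomial} of a non-zero element of $\Yt$ is its greatest monomial for $\succ$.

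For monomials of $\Tt$, write $m'\leq m$ if $m/m'$ is a product of $A_v$'s. Since $A_v\succ1$, this is a partial order (Nakajima's order), and on $\Yt$ it is refined by the total order.

\begin{lem}\label{lemdom}
\begin{enumerate}[(i)]
\item No monomial $m'<Y_{i,s}$ is dominant.
\item For any monomial $m\in\Yt$, there are finitely many dominant $m'\leq m$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $m'=mM^{-1}$ is dominant, where $M$ is a non-empty product of $A_v$'s. Let $A_{j,a}$ and $A_{l,b}$ be factors of $M$ with $a$ minimal and $b$ maximal. The two distinct variables $Y_{j,a-1}$ and $Y_{l,b+1}$ have positive exponents in $M$, hence in $m$. This proves (i), and bounds $a$ and $b$ in terms of $m$. The number of factors of $M$ is bounded as well: the homomorphism sending $Y_{j,s}$ to the height of $\omega_j$ is non-negative on $m'$, and takes the value $1$ on each $A_v$.
\end{proof}

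\begin{defi}
An element $x\in\Tt$ is \emph{pointed} at a monomial $m$ if the coefficient of $m$ in $x$ is a power of $t^{1/2}$, and all the monomials of $x$ are $\leq m$.
\end{defi}

\begin{lem}\label{lempointed}
Let $x,y\in\Tt$, with $y$ pointed at $m_2$. Then $x$ is pointed at $m_1$ if and only if $x\ast y$ is pointed at $m_1m_2$.
\end{lem}

\begin{proof}
Let $m$ be any monomial of $x$ which is maximal for $\leq$. Then $mm_2$ is in only one way the product of a monomial of $x$ and a monomial of $y$. Its coefficient in $x\ast y$ is thus the coefficient of $m$ in $x$, up to a power of $t^{1/2}$. Both implications follow.
\end{proof}

\section{Quantum Grothendieck rings}\label{sectrings}

\subsection{The finite-dimensional case}\label{sectfd}

We recall the definitions from \cite{Her04,HL15}, which are those used in \cite{Bit21a,Bit21b}. For $i\in I$, let $K_{i,t}$ be the $\Zt$-subalgebra of $\Yt$ generated by all the
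\begin{equation}\label{eqgen}
Y_{i,r-1}(1+A_{i,r}^{-1}),\qquad Y_{j,s}^{\pm1}\quad(j\neq i).
\end{equation}
Then $\KtC=\bigcap_{i\in I}K_{i,t}$.

For $m$ dominant, $F_t(m)$ denotes the unique element of $\KtC$ in which $m$ has coefficient $1$ and no other dominant monomial occurs. The $(q,t)$-character $[L(m)]_t$ is obtained from the standard class $[M(m)]_t$ by adding a combination of standard classes indexed by dominant monomials $m'<m$. When $m=Y_{i,s}$, the standard class is $F_t(m)$ by definition, and there is no such $m'$ by Lemma \ref{lemdom}. Thus
\begin{equation}\label{eqLF}
[L(Y_{i,q^s})]_t=F_t(Y_{i,s}).
\end{equation}

\subsection{The category $\cO^+_\Z$}

Let $\At\subset\Tt$ be the quantum cluster algebra of the seed formed by $\Tt$ and $\Gamma$. Since $\deg A_v=0$, Section \ref{sectgrad} applies to it. Bittmann defines $\Ktp$ as a completed tensor product $\At\hat\otimes\mathcal{E}$, where $\mathcal{E}$ is a ring of formal sums of weights. We will work entirely in its subring $\At$.

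\begin{ex}
For $\g=\mathfrak{sl}_2$ we have
\[
z_{1,0}'=z_{1,-2}z_{1,0}^{-1}+z_{1,2}z_{1,0}^{-1}=Y_{1,-1}(1+A_{1,0}^{-1}).
\]
So the generators (\ref{eqgen}) are the variables obtained by a single mutation. This is the origin of Proposition \ref{propkey}.
\end{ex}

\section{Properties of $\At$}\label{sectprop}

\subsection{Elements of degree zero}

For $v\in\hat I$, let $\Tt^v$ be the quantum torus of the seed obtained from the initial one by mutation at $v$. It is generated by $(z_v')^{\pm1}$ and the $z_w^{\pm1}$, $w\neq v$, and it contains $z_v$. For $i\in I$, put
\[
\U_i=\Yt\cap\bigcap_{v\text{ in column }i}\Tt^v .
\]
We will show that $\U_i=K_{i,t}$. The first lemma is a form of the usual divisibility condition for adjacent seeds \cite[Section 5]{BZ05}.

\begin{lem}\label{lemstring}
Let $f\in\Tt\cap\Tt^v$, and let $m$ be a monomial of $f$ in which $z_v$ has exponent $-d<0$. If no $mA_v^k$ with $k>0$ occurs in $f$, then some $mA_v^{-k}$ with $k\geq d$ does.
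\end{lem}

\begin{proof}
Write $f=\sum_{n\in\Z}b_n\ast(z_v')^{\ast n}$, where the $b_n\in\Tt$ do not involve $z_v$. Grade $\Tt$ by the exponent of $z_v$, so that $z_v'$ has degree $-1$ and $A_v$ has degree $0$. After multiplying on the right by a large power of $z_v'$, we may compare components in $\Tt$. We find that the component of $f$ of degree $-d$ is $b_d\ast(z_v')^{\ast d}$.

Now $z_v'=g+gA_v^{-1}$ with $g=z_v^{-1}P_v^+$. So $(z_v')^{\ast d}$ is a combination of $g^d,g^dA_v^{-1},\dots,g^dA_v^{-d}$ in which the first and last coefficients are $1$. The part of $f$ supported on $mA_v^{\Z}$ is $b\ast(z_v')^{\ast d}$, where $b\neq0$ is the part of $b_d$ supported on $mg^{-d}A_v^{\Z}$. The two extreme terms of this product cannot cancel, and their exponents of $A_v$ differ by at least $d$.
\end{proof}

\begin{lem}\label{lemlead}
The leading monomial $m$ of a non-zero $f\in\U_i$ is $i$-dominant.
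\end{lem}

\begin{proof}
Consider the finite set of pairs $(m',s)$ such that $m'$ occurs in $f$,
\[
u_{i,s}(m')<0,\qquad\text{and}\qquad u_{j,p}(m')=u_{j,p}(m)\ \text{ for all $j$ and all $p<s$}.
\]
If $m$ is not $i$-dominant, this set is non-empty. Choose a pair with $s$ minimal. Then $a:=u_{i,s-2}(m')\geq0$, for otherwise $(m',s-2)$ would be in the set.

Let $v=(i,s-1)$. By (\ref{eqYA}), the exponent of $z_v$ in $m'$ is $u_{i,s}(m')-a$. It is thus equal to $-d$ with $d>a$. Among the variables $Y_{j,p}$ with $p\leq s-2$, the monomial $A_v$ involves only $Y_{i,s-2}$, with exponent $1$. Hence for $k>0$ we have $m'A_v^k\succ m$, and this monomial does not occur in $f$. By Lemma \ref{lemstring}, some $m''=m'A_v^{-k}$ with $k\geq d$ occurs in $f$. But $u_{i,s-2}(m'')=a-k<0$, so $(m'',s-2)$ is in our set, a contradiction.
\end{proof}

\begin{prop}\label{propkey}
For all $i\in I$ we have $K_{i,t}=\U_i$. Consequently,
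\[
\At\cap\Yt\subset\KtC.
\]
\end{prop}

\begin{proof}
Let $v$ be in column $i$. The only generator (\ref{eqgen}) which involves a negative power of $z_v$ is $Y_{i,r-1}(1+A_{i,r}^{-1})$ with $(i,r)=v$. By (\ref{eqAz}),
\[
Y_{i,r-1}(1+A_{i,r}^{-1})\doteq z_v'\ast\prod_{j\sim i}z_{j,r+1}^{-1}.
\]
So all the generators lie in $\Tt^v$, and $K_{i,t}\subset\U_i$.

Conversely, let $0\neq f\in\U_i$. Let $X$ be the set of monomials $m\prod_rA_{i,r}^{-n_r}$, where $m$ occurs in $f$ and $n_r\geq0$. If such a monomial is $i$-dominant, then $n_r\leq u_{i,r-1}(m)$ for all $r$. So $X$ contains only finitely many $i$-dominant monomials.

The leading monomial of $f$ is one of them, by Lemma \ref{lemlead}. A suitable product of generators (\ref{eqgen}) is pointed at it, and is supported on $X$. Subtracting a multiple of this product from $f$ leaves an element of $\U_i$ supported on $X$, which is zero or has a smaller leading monomial. After finitely many such steps we reach zero, so $f\in K_{i,t}$.

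Finally, $\At\cap\Yt\subset\U_i$ for all $i$, by Theorem \ref{theoBZ}.
\end{proof}

\subsection{The sequence of mutations}

Fix $(i,r)\in\hat I$ and an integer $h'\geq h/2$, and put $\rho=r+2h'$. Let $I=I_0\sqcup I_1$ be the bipartition with $i\in I_0$. For $j\in I_\epsilon$ and $k\in\Z$, we call
\[
j_k:=(j,\rho+2-\epsilon-2k)
\]
the vertex of \emph{depth} $k$ in column $j$. Let $S_N$ be the sequence which runs through $j_1,\dots,j_N$ for each $j\in I_0$, starting with $j=i$, and then for each $j\in I_1$.

\begin{defi}[{\cite[Section 7.2]{Bit21a}}]\label{defchi}
Let $\tilde\chi_{i,r}$ be the quantum cluster variable at the vertex $i_1=(i,r+2h')$ after mutating along $S=S_{h'}\cdots S_2\,i_1$, read from left to right.
\end{defi}

\begin{rem}
The text of \cite{Bit21a} takes $h'=h$, while its examples take $h'=\lceil h/2\rceil$. Both values are covered here.
\end{rem}

The sequence $S$ is an initial segment of $S_{h'}\cdots S_2S_1$. We cut the latter into \emph{steps} $p=1,\dots,2h'$. Step $p$ mutates the columns of $I_0$ if $p$ is odd, and those of $I_1$ if $p$ is even, down to depth $N_p=h'-\lfloor(p-1)/2\rfloor$. Let $x^{(p)}_{j,k}$ be the variable created at $j_k$ in step $p$. The initial variable at $j_k$, $k\geq1$, is denoted by $x^{(-1)}_{j,k}$ if $j\in I_0$ and by $x^{(0)}_{j,k}$ if $j\in I_1$. By convention $x^{(p)}_{j,0}=1$. Thus
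\[
\tilde\chi_{i,r}=x^{(2h'-1)}_{i,1}.
\]
For $a\in\Z^I$, let $\zeta^a=\prod_jz_{j_0}^{a_j}$ be the monomial of degree $a$ in the variables of depth $0$.

\begin{lem}[cf.\ \cite{HL16a}]\label{lemexch}
The exchange relation at $j_k$ in step $p$ is $x^{(p)}_{j,k}\ast x^{(p-2)}_{j,k}=M_++M_-$, where
\[
M_+\doteq\zeta^{a_+}\ast x^{(p)}_{j,k-1}\ast x^{(p-2)}_{j,k+1},\qquad
M_-\doteq\zeta^{a_-}\ast\Big(\mathop{\ast}_{l\sim j}x^{(p-1)}_{l,k}\Big),
\]
for some $a_+,a_-\in\N^I$ with disjoint supports.
\end{lem}

\begin{proof}
We only mutate at vertices of positive depth. No vertex of negative depth is adjacent to one of these in $\Gamma$, so none ever becomes adjacent to one. The vertices of depth $0$ contribute the factors $\zeta^{a_\pm}$. We may therefore delete all vertices of depth $\leq0$. We must show that, whenever we mutate at $j_k$, the arrows at this vertex are
\begin{equation}\label{eqlocal}
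j_{k\pm1}\to j_k\to l_k\qquad(l\sim j).
\end{equation}

Let $Z_N(j,l)$ be the zigzag $j_1\to l_1\to j_2\to\cdots\to j_N\to l_N$. Call column $j$ \emph{$N$-ready} if the arrows meeting $j_1,\dots,j_N$ are exactly those of the path $j_{N+1}\to j_N\to\cdots\to j_1$ and of the $Z_N(j,l)$, $l\sim j$.

Mutate such a column at $j_1,\dots,j_N$. Then (\ref{eqlocal}) holds for $k=1$. If it holds for $k$, the mutation at $j_k$ reverses these arrows and adds the arrows $j_{k\pm1}\to l_k$. For $k<N$ this cancels $l_k\to j_{k+1}$, and gives (\ref{eqlocal}) for $k+1$. Each arrow $j_{k+1}\to j_k$ with $k<N$ is reversed twice. The total effect is thus to replace each $Z_N(j,l)$ by $Z_N(l,j)$, to reverse $j_{N+1}\to j_N$, and to add the arrows $j_{N+1}\to l_N$.

Suppose that before $S_N$ the arrows meeting vertices of depth $\leq N$ are as in $\Gamma$. This is true for $N=h'$. The columns of $I_0$ are then $N$-ready, and mutating one does not affect the others. The added arrows $j_{N+1}\to l_N$ cancel the arrows $l_N\to j_{N+1}$ of $\Gamma$, so the columns of $I_1$ become $N$-ready. Mutating those restores the zigzags. All the remaining changes concern arrows with both ends of depth $\geq N$, so our assumption holds before $S_{N-1}$.
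\end{proof}

\subsection{Highest monomials}

Write $[\,\cdot\,]_+=\max(\,\cdot\,,0)$, maxima being taken coordinatewise. For $j\in I_0$ and $p$ odd, or $j\in I_1$ and $p$ even, define $d_j^{(p)}\in\N^I$ by
\begin{equation}\label{eqd}
d_j^{(p)}=e_j\quad(p=-1,0),\qquad
d_j^{(p)}=\Big[\sum_{l\sim j}d_l^{(p-1)}-d_j^{(p-2)}\Big]_+\quad(p\geq1).
\end{equation}
This is the rule by which the reflection functors of \cite{BGP73} act on dimension vectors of indecomposables, and the next argument is the standard one.

\begin{lem}\label{lemvanish}
We have $d_j^{(p)}=0$ for $p\geq h-1$.
\end{lem}

\begin{proof}
Fix $a\in I$. For $p\geq0$, let $\beta_p$ be the element of the root lattice whose coefficient on $\alpha_j$ is the $a$-th coordinate of $d_j^{(p)}$ or of $d_j^{(p-1)}$, whichever is defined. Then (\ref{eqd}) reads $\beta_0=\alpha_a$ and $\beta_p=[\tau_p\beta_{p-1}]_+$. So $\beta_p$ is the root $\tau_p\cdots\tau_1\alpha_a$ until this root first becomes negative, and is zero from then on. By (\ref{eqw0}), $\beta_p=0$ for all $p\geq h$.
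\end{proof}

\begin{prop}\label{prophighest}
For $k\geq1$, the variable $x^{(p)}_{j,k}$ is pointed at
\[
\zeta^{d_j^{(p)}}\,\frac{z_{j,s-2k}}{z_{j,s}},\qquad\text{where } s=\rho+1-p.
\]
In particular, $\tilde\chi_{i,r}$ is pointed at $Y_{i,r+1}$.
\end{prop}

\begin{proof}
For $p=-1,0$ we have $(j,s)=j_0$, and the monomial is $z_{j_k}$. We continue by induction along the sequence of mutations.

The terms $M_+$ and $M_-$ of Lemma \ref{lemexch} have the same degree $D$, by Section \ref{sectgrad}. By induction and Lemma \ref{lempointed}, they are pointed at $\zeta^Dm_+$ and $\zeta^Dm_-$, where
\[
m_+=\frac{z_{j,s-2k+2}}{z_{j,s}}\cdot\frac{z_{j,s-2k}}{z_{j,s+2}},\qquad
m_-=\prod_{l\sim j}\frac{z_{l,s+1-2k}}{z_{l,s+1}}.
\]
Formula (\ref{eqYA}) gives the telescoping product
\[
m_+/m_-=A_{j,s}A_{j,s-2}\cdots A_{j,s-2k+2}.
\]
So $m_-<m_+$, and $M_++M_-$ is pointed at $\zeta^Dm_+$. Now $x^{(p)}_{j,k}\in\Tt$ by Theorem \ref{theoBZ}, and $x^{(p-2)}_{j,k}$ is pointed at $\zeta^{d_j^{(p-2)}}z_{j,s-2k+2}/z_{j,s+2}$. By Lemma \ref{lempointed}, $x^{(p)}_{j,k}$ is pointed at $\zeta^{d}z_{j,s-2k}/z_{j,s}$, where $d=D-d_j^{(p-2)}$.

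It remains to compute $d$. As $a_+$ and $a_-$ are non-negative with disjoint supports, $D=\max(D-a_+,D-a_-)$. Subtracting $d_j^{(p-2)}$, we get
\[
d=\max\Big(\deg x^{(p)}_{j,k-1},\ \sum_{l\sim j}d_l^{(p-1)}-d_j^{(p-2)}\Big).
\]
The first argument is $0$ if $k=1$, and is $d_j^{(p)}$ if $k>1$. In both cases $d=d_j^{(p)}$ by (\ref{eqd}).

For $\tilde\chi_{i,r}$ we have $k=1$, $p=2h'-1\geq h-1$ and $s=r+2$. By Lemma \ref{lemvanish}, the monomial is $z_{i,r}/z_{i,r+2}=Y_{i,r+1}$.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_3$, $(i,r)=(1,0)$ and $h'=2$. Then $d_1^{(1)}=e_2$ and $d_2^{(2)}=d_1^{(3)}=0$. The mutations at $(1,4)$, $(1,2)$, $(2,3)$, $(2,1)$, $(1,4)$ produce variables pointed at
\[
z_{2,5}\frac{z_{1,2}}{z_{1,4}},\qquad z_{2,5}\frac{z_{1,0}}{z_{1,4}},\qquad
\frac{z_{2,1}}{z_{2,3}},\qquad\frac{z_{2,-1}}{z_{2,3}},\qquad\frac{z_{1,0}}{z_{1,2}}.
\]
The last variable is $\tilde\chi_{1,0}=Y_{1,1}+Y_{1,3}^{-1}Y_{2,2}+Y_{2,4}^{-1}$.
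\end{ex}

\section{Results in types $A$, $D$, $E$}\label{sectADE}

\subsection{Proof of the main theorem}

The following statement is \cite[Theorem 8.1.1]{Bit21a} in type $A$; for types $D$ and $E$, see \cite{Bit21b}.

\begin{theo}\label{theomain}
Let $\g$ be of type $A$, $D$ or $E$. For all $(i,r)\in\hat I$ and all integers $h'\geq h/2$, the quantum cluster variable of Definition \ref{defchi} satisfies
\[
\tilde\chi_{i,r}=\J\big([L(Y_{i,q^{r+1}})]_t\big).
\]
\end{theo}

\begin{proof}
By Proposition \ref{prophighest}, $\tilde\chi_{i,r}$ is pointed at $Y_{i,r+1}$. In particular it has degree zero, so it lies in $\KtC$ by Proposition \ref{propkey}. The coefficient of $Y_{i,r+1}$ is a power of $t^{1/2}$, and is bar-invariant by Theorem \ref{theoBZ}, so it equals $1$. No other monomial of $\tilde\chi_{i,r}$ is dominant, by Lemma \ref{lemdom}(i). Hence $\tilde\chi_{i,r}=F_t(Y_{i,r+1})$, and we conclude by (\ref{eqLF}).
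\end{proof}

\begin{rem}
Even the existence and uniqueness of $F_t(Y_{i,r+1})$ need not be assumed. The proof constructs this element. It is unique because, by Proposition \ref{propkey} and Lemma \ref{lemlead}, every non-zero element of $\KtC$ has a dominant leading monomial.
\end{rem}

\subsection{Inclusion of quantum Grothendieck rings}

\begin{cor}\label{corincl}
The map $\J$ identifies $\KtC$ with the degree zero part of $\At$. In particular, it restricts to an inclusion $\KtC\subset\Ktp$.
\end{cor}

\begin{proof}
Proposition \ref{propkey} gives $\At\cap\Yt\subset\KtC$. Conversely, let $0\neq f\in\KtC$. Its leading monomial is dominant, so some product of variables $\tilde\chi_{i,r}\in\KtC$ is pointed at it. Subtract a multiple of this product to cancel the leading term, and repeat. The successive leading monomials are dominant and strictly decreasing for $\succ$, and each is $\leq$ some monomial of $f$. By Lemma \ref{lemdom}(ii) the process stops. Thus $f$ is a polynomial in the $\tilde\chi_{i,r}$, and lies in $\At$.
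\end{proof}

\end{document}
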